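\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf Statistics of eigenfunctions in disordered samples with loops:
Exact distribution of the envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\label{s1}

An eigenfunction of a disordered conductor looks locally like an eigenvector
of a random matrix, but it is modulated by a smooth envelope. This envelope
carries the system-specific deviations of the eigenfunction statistics from
random matrix theory (RMT). The supersymmetric $\sigma$-model \cite{efetov}
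gives three ways of calculating them, all reviewed in Mirlin's lectures
\cite{mirlin}. They are the expansion in the inverse conductance $1/g$
\cite{fm95}, the instanton method for the tails \cite{mk,fe}, and the exact
solution for a wire with two ends \cite{fm94}. The exact solution extends to
trees \cite{efetov,z86}, but it depends on the absence of loops and does not
cover even a ring. In other geometries the envelope is usually described by the
Liouville theory \cite{kmt,pa}, which is valid only to leading order in $1/g$.
The purpose of this paper is to remove the restriction on geometry for systems
of unitary symmetry.

In Sec.~\ref{s2} we find the exact joint distribution of the envelope and the
currents of an eigenfunction on an arbitrary lattice, at arbitrary coupling,
Eq.~(\ref{main}). In Sec.~\ref{s3} we evaluate it in the metallic regime. The
result, Eq.~(\ref{metal}), gives the factor missing from the Liouville theory in
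closed form, with a relative error $O(1/g)$ that is uniform over all envelopes,
however rare. In Sec.~\ref{s4} we solve the quasi-one-dimensional ring for any
ratio of its circumference to the localization length, Eqs.~(\ref{ring}) and
(\ref{ringF}). All three results are proved for a random matrix model in its
$\sigma$-model limit, and no integration over a supermanifold is needed.

Several recent papers are close to ours. Ghosal and Remy \cite{gr} proved that
the eigenvalues and eigenvector profiles of periodic Hermitian band matrices
have a joint limit at the critical bandwidth. They specify it through a random
entire function built from the Dorokhov--Mello--Pereyra--Kumar diffusion. Their
main theorems show that the variance of the profile is positive and vanishes in
the metallic limit, but give no formula for its distribution. Han \cite{han}
found an explicit critical profile for {\it non-Hermitian} band matrices on a
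ring. Our starting point, the Kac--Rice formula for an eigenpair followed by a
fermionic representation of its Jacobian, was used by Fyodorov, Shcherbina and
Shcherbina \cite{fss} for the Rosenzweig--Porter model, and in a related form in
\cite{han}. Other borrowed tools are credited where they appear.

\section{Eigenfunction statistics in a sample of arbitrary geometry}
\label{s2}

\subsection{Granular model and distribution of the envelope}
\label{s2.1}

The sample is a connected graph with $n\ge2$ sites $a,b,\ldots$ and bonds
$e=(ab)$. Each site carries $W$ orbitals, and $N=nW$. The Hermitian matrix $H$
consists of $W\times W$ blocks $H^{ab}$. Its elements are centered Gaussian
variables, independent up to hermiticity and circular complex off the diagonal,
with
\begin{equation}
\langle|H^{aa}_{ik}|^2\rangle=\frac1W\ ,\qquad
\langle|H^{ab}_{ik}|^2\rangle=\frac{J_e}{W^2}\quad\mbox{for } e=(ab)\ .
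\label{model}
\end{equation}
All other blocks vanish. The limit $W\to\infty$ at fixed $J_e>0$ is the one in
which Wegner's orbital model reduces to Efetov's lattice $\sigma$-model
\cite{ss}. We fix an energy $|E|<2$ and put
\begin{equation}
\nu=\frac1\pi\sqrt{1-E^2/4}\ ,\qquad \gamma_e=2\pi^2\nu^2J_e\ .
\end{equation}
For strong coupling, $2\gamma_e$ is the dimensionless conductance of the bond.

A normalized eigenvector with blocks $\psi_a$ has site weights and bond currents
\begin{equation}
w_a=\psi_a^\dagger\psi_a\equiv\frac{e^{\theta_a}}{n}\ ,\qquad
j_{ab}=2\pi\nu W\,{\rm Im}\,\psi_a^\dagger H^{ab}\psi_b\ .
\end{equation}
We call $e^{\theta_a}$ the envelope and write $t_e=\theta_a-\theta_b$. An overbar
denotes the spatial average, so that $\overline{e^\theta}=1$. The current is
conserved, $\sum_bj_{ab}=0$. The distribution $\cP_W$ of these quantities at
energy $E$ is defined by
\begin{equation}
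\Big\langle\sum_i\delta(E-E_i)\,f(w^{(i)},j^{(i)})\Big\rangle
=N\nu\int f\,\dd\cP_W\ .
\end{equation}
The answer involves three objects.
\begin{itemize}
\item The polynomial $\cT(c_e)=\sum_T\prod_{e\in T}c_e$, where $T$ runs over the
spanning trees. By the matrix-tree theorem it equals any diagonal cofactor of the
Laplacian with conductances $c_e$.
\item The probability measure $\mu_w(j)$ of independent centered Gaussian
currents with variances $\gamma_ew_aw_b$, conditioned on current conservation.
\item A matrix $\cM$ of size $2(n-1)$. It acts on two-component fields $\zeta_a$
that vanish at one arbitrary site $o$, and has the form
\begin{gather}
\bar\zeta\cM\zeta=\sum_e(\bar\zeta_a-\bar\zeta_b)K_e(\zeta_a-\zeta_b)
+\sum_{a,b}j_{ab}\bar\zeta_a\zeta_b\ ,\label{M}\\
K_e=\gamma_e(w_b\bn_a+w_a\bn_b)\cdot\bs+i\sqrt{w_aw_b}\,v_e\ .\nonumber
\end{gather}
Here $\bn_a$ are unit vectors in $\mathbb R^3$, $\bs$ are the Pauli matrices, and
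$v_e$ are independent centered real Gaussian variables of variance $\gamma_e$.
\end{itemize}

\noindent{\bf Result 1.} {\it For every graph, all $J_e>0$ and every $|E|<2$,
the measure $\cP_W$ converges in total variation as $W\to\infty$ to the
probability measure}
\begin{align}
\dd\cP={}&\frac{\delta(\sum_aw_a-1)\prod_a w_a^{-2}\,\dd w_a}
{n\,(8\pi)^{(n-1)/2}\,\cT(\gamma_ew_aw_b)^{1/2}}\;\dd\mu_w(j)\nonumber\\
&\times\int\prod_a\dd\bn_a\,
\exp\Big\{-\sum_e\gamma_e(\cosh t_e-\bn_a\cdot\bn_b)\Big\}\,
\big\langle(-1)^{n-1}\det\cM\big\rangle_v\ ,
\label{main}
\end{align}
{\it where each $\dd\bn_a$ is normalized to unity.}

\medskip
The ensemble is invariant under unitary rotations within each site. Given $w$ and
$j$, the directions of the $\psi_a$ are therefore independent and uniform, and
(\ref{main}) fixes all amplitude statistics. In particular, the local intensity
$y=N|\psi_{ai}|^2$ becomes the product of $e^{\theta_a}$ and an independent
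exponential variable, so that
\begin{equation}
\cP(y)=Y''(y)\ ,\qquad
Y(y)=\big\langle e^{\theta_a}\exp(-ye^{-\theta_a})\big\rangle\ .
\label{Y}
\end{equation}
We derive (\ref{main}) in the next three subsections.

\subsection{Density of eigenpairs}
\label{s2.2}

Let $P_\perp$ project onto the orthogonal complement of $\psi$, and let $H_\perp$
be the compression of $H$ to it. A displacement $\delta\psi\perp\psi$ of an
eigenvector changes $P_\perp H\psi$ by $(H_\perp-E)\delta\psi$. The Kac--Rice
formula thus reads \cite{fss}
\begin{equation}
N\nu\int f\,\dd\cP_W=\int\dd\psi\,\big\langle
\delta(\psi^\dagger H\psi-E)\,\delta^{(2N-2)}(P_\perp H\psi)\,
{\det}^2(H_\perp-E)\,f\big\rangle\ .
\label{KR}
\end{equation}
Here $\dd\psi$ is the volume element of $\mathbb{CP}^{N-1}$, of total mass
$\pi^{N-1}/(N-1)!$. By invariance we may take $\psi=\sum_ar_a|a,1\rangle$ with
$r_a=\sqrt{w_a}$, and replace
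\begin{equation}
\dd\psi\to\pi^{n-1}\,\delta\Big(\sum_aw_a-1\Big)
\prod_a\frac{(\pi w_a)^{W-1}}{(W-1)!}\,\dd w_a\ .
\label{vol}
\end{equation}
We split $H$ into independent parts: the $n\times n$ matrix $h_{ab}=H^{ab}_{11}$,
the vectors $B^{ab}=(H^{ab}_{i1})_{i\ge2}$, and the matrix $H'$ on the orbitals
$i\ge2$. The $\delta$-functions in (\ref{KR}) impose three independent
constraints. To describe them we put $s_a=\sum_bJ_{ab}w_b/w_a$.

(i) The constraint $r_aB^{aa}+\sum_{b\ne a}r_bB^{ab}=0$ has the weight
\begin{equation}
\prod_a\left[\frac{W}{\pi w_a(1+s_a/W)}\right]^{W-1}.
\label{w1}
\end{equation}
Under it, the components of $B^{ab}$ and $B^{ac}$ ($b,c\ne a$) remain centered
Gaussian, with covariance $\Gamma^a_{bc}/W^2$, where
\begin{equation}
\Gamma^a_{bc}=J_{ab}\delta_{bc}-\frac{J_{ab}J_{ac}r_br_c}{w_a(W+s_a)}\ .
\end{equation}

(ii) The constraint $({\rm Re}\,h)r=Er$ fixes $h_{aa}=E-\ell_a/W$. Here
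$\ell_a=\sum_{b\ne a}u_{ab}r_b/r_a$, and $u_e=W\,{\rm Re}\,h_{ab}$ has variance
$J_e/2$. The weight is
\begin{equation}
F_W\prod_a\Big(\frac{W}{2\pi w_a}\Big)^{1/2}e^{-WE^2/2}\ ,\qquad
F_W=\Big\langle\exp\sum_a\Big(E\ell_a-\frac{\ell_a^2}{2W}\Big)\Big\rangle\ .
\label{w2}
\end{equation}
The conditional law of $u$ is its original law tilted by the last exponential. As
$W\to\infty$ we therefore have
\begin{equation}
F_W\to\exp\Big\{\frac{E^2}2\sum_eJ_e(\cosh t_e+1)\Big\}\ ,\qquad
u_e\to\frac{EJ_e(w_a+w_b)}{2r_ar_b}+\frac{v_e}{2\pi\nu}\ ,
\label{ulim}
\end{equation}
the second limit being in distribution.

(iii) The constraint $({\rm Im}\,h)r=0$ is current conservation, and gives $j$ the
law $\mu_w$. The vector $({\rm Im}\,h)r$ is orthogonal to $r$. Its covariance is
the Laplacian with conductances $\gamma_ew_aw_b$, divided elementwise by
$(2\pi\nu W)^2r_ar_b$. The product of the nonzero eigenvalues of this matrix is
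the sum of its diagonal cofactors. Since $\sum_a w_a=1$, the weight is
\begin{equation}
\Big(\frac{2\pi\nu W}{\sqrt{2\pi}}\Big)^{n-1}\,
\cT(\gamma_ew_aw_b)^{-1/2}\prod_ar_a\ .
\label{w3}
\end{equation}

\subsection{Average of the determinant}
\label{s2.3}

Since $\psi$ is a null vector of $E-H$, the determinant in (\ref{KR}) equals, up to
a sign, $w_o^{-1}$ times the minor of $E-H$ with the state $|o,1\rangle$ deleted.
We write a general vector as $\sum_ar_a\zeta_a|a,1\rangle+\phi$, with $\phi$
supported on $i\ge2$. By the constraints, the form of $E-H$ is
\begin{align}
&\bar\phi(E-H')\phi-\sum_{a\ne b}r_b\big[\bar\phi_aB^{ab}(\zeta_b-\zeta_a)
+(\bar\zeta_b-\bar\zeta_a)B^{ab\,\dagger}\phi_a\big]\nonumber\\
&\qquad+\frac1W\sum_er_ar_bu_e(\bar\zeta_a-\bar\zeta_b)(\zeta_a-\zeta_b)
-\frac{i}{2\pi\nu W}\sum_{a,b}j_{ab}\bar\zeta_a\zeta_b\ .
\label{form}
\end{align}
At $\zeta_o=0$ its determinant is $\pm\det(H_\perp-E)\prod_aw_a$.

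We represent the square of this determinant by two copies ($\alpha=1,2$) of
Grassmann fields $\phi,\zeta$, and introduce the $2\times2$ matrices
$\Phi_a^{\alpha\beta}=\sum_i\bar\phi^\beta_{ai}\phi^\alpha_{ai}$. Averaging over
$H'$ and $B$ replaces the first line of (\ref{form}) in the exponent by
\begin{align}
&\sum_a\Big(E\,\tr\Phi_a-\frac{\tr\Phi_a^2}{2W}\Big)
-\frac1{W^2}\sum_eJ_e\,\tr\Phi_a\Phi_b\nonumber\\
&\qquad-\frac1{W^2}\sum_{a,b,c}\Gamma^a_{bc}r_br_c
(\bar\zeta_c-\bar\zeta_a)\Phi_a(\zeta_b-\zeta_a)\ .
\end{align}
Next we use the fermionic bosonization formula \cite{lsz}. For an entire function
$f$ and $W-1$ orbitals it states that
\[
\int\dd\bar\phi\,\dd\phi\,f(\Phi)
=c_W\int_{U(2)}\dd U\,(\det U)^{1-W}f(WU)\ ,
\]
with $c_W$ independent of $f$. Integrating also over $\zeta$, we obtain the exact
conditional average
\begin{equation}
\big\langle{\det}^2(H_\perp-E)\big\rangle=\frac{D_W^n}{\prod_aw_a^2}
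\int\prod_a\dd\omega_W(U_a)\;e^{-\sum_eJ_e\tr U_aU_b}\,
\big\langle\det(\mathcal A/W)\big\rangle_u\ ,
\label{det2}
\end{equation}
where
\begin{align}
\bar\zeta\mathcal A\zeta={}&\sum_er_ar_bu_e(\bar\zeta_a-\bar\zeta_b)(\zeta_a-\zeta_b)
-\frac{i}{2\pi\nu}\sum_{a,b}j_{ab}\bar\zeta_a\zeta_b\nonumber\\
&-\sum_{a,b,c}\Gamma^a_{bc}r_br_c(\bar\zeta_c-\bar\zeta_a)U_a(\zeta_b-\zeta_a)\ .
\end{align}
The constant $D_W$ is $\langle\det^2(E-H')\rangle$ for one isolated site. The
complex measure $\omega_W$ has total mass one and is given by
\[
\dd\omega_W\propto\det U\,e^{W\tr S(U)}\,\dd U\ ,\qquad
S(z)=Ez-z^2/2-\ln z\ .
\]

\subsection{The $\sigma$-model limit}
\label{s2.4}

On the unit circle, ${\rm Re}\,S(e^{i\alpha})={\rm const}-(\cos\alpha-E/2)^2$. Its
two maxima $z_\pm=E/2\pm i\pi\nu$ are nondegenerate saddle points of $S$. In terms
of the eigenvalues of $U$, the Haar measure contains the factor $|z_1-z_2|^2$.
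The neighborhoods of $(z_\pm,z_\pm)$ are thus suppressed by $1/W$ relative to
those of $(z_\pm,z_\mp)$. In the latter the two saddle contributions are complex
conjugate, and their product is positive. It follows that $\omega_W$ has bounded
total variation and converges weakly to the uniform measure on the sphere
\[
U=E/2+i\pi\nu\,\bn\cdot\bs\ .
\]
On this sphere $-J_e\tr U_aU_b=-J_eE^2/2+\gamma_e\bn_a\cdot\bn_b$. Moreover
$\Gamma^a_{bc}\to J_{ab}\delta_{bc}$, and the mean of $u_e$ in (\ref{ulim}) cancels
the scalar part of $U$ in $\mathcal A$. Hence $2\pi\nu i\mathcal A\to\cM$, and
\begin{equation}
(2\pi\nu W)^{2(n-1)}\langle\det(\mathcal A/W)\rangle_u\to
\langle(-1)^{n-1}\det\cM\rangle_v
\end{equation}
as the $U_a$ approach the sphere.

We now multiply (\ref{vol}), (\ref{w1}), (\ref{w2}), (\ref{w3}) and (\ref{det2}).
The factors $w_a^{W-1}$ and $r_a$ cancel. The exponent contributed by a bond is
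\[
-2J_e\cosh t_e+\frac{E^2J_e}2(\cosh t_e+1)-\frac{E^2J_e}2+\gamma_e\bn_a\cdot\bn_b
=-\gamma_e(\cosh t_e-\bn_a\cdot\bn_b)\ .
\]
Each site contributes the constant
\[
\rho_W=\frac{W^{W-1}}{(W-1)!}\Big(\frac W{2\pi}\Big)^{1/2}e^{-WE^2/2}D_W\ .
\]
By (\ref{KR}) for $n=1$, this is the level density of the Gaussian unitary
ensemble, so $\rho_W/W\to\nu$. The overall constant is
\[
\frac{\pi^{n-1}\rho_W^n}{N\nu\,(\sqrt{2\pi}\;2\pi\nu W)^{n-1}}
\to\frac1{n(8\pi)^{(n-1)/2}}\ .
\]
This proves that the density of $\cP_W$ with respect to $\dd w\,\dd\mu_w$ converges
pointwise to that of (\ref{main}).

It remains to dominate the density. The covariance $C$ of the $\ell_a$ has
$C_{aa}=s_a/2$ and $C_{ab}=J_{ab}/2$, so $C\le{\rm diag}(s_a/2+{\rm const})$. The
function $x/(1+x/W)$ is operator monotone, and $s/(1+s/2W)\le W\ln(1+s/W)$.
Therefore
\[
F_W\le\exp\Big\{\frac{E^2}2\sum_{a,b}\Big(\frac C{1+C/W}\Big)_{ab}\Big\}
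\le{\rm const}\prod_a(1+s_a/W)^{WE^2/4}\ .
\]
Together with (\ref{w1}) this gives $\prod_a(1+s_a/W)^{1-\pi^2\nu^2W}$. For any
fixed $m$ and all large $W$, the product is at most
${\rm const}\prod_a(1+s_a)^{-m}$.

All other factors grow at most polynomially in $s_a$ and $j$. Indeed, conditioning
only decreases the covariances of $B$ and $u$, and the mean of $u$ is
$O(\sum_a s_a^{1/2})$. Also, $1/w_a$ is bounded by a polynomial in the $s_b$, as one
sees by following a path from $a$ to a site of weight at least $1/n$. The density
is thus bounded by a polynomial in $j$, uniformly in $w$ and $W$ and locally
uniformly in $E$. Dominated convergence gives convergence in total variation.

Finally, the intersite blocks of $H$ have a bounded mean square Hilbert--Schmidt
norm, so they do not affect the weak convergence of the density of states to the
semicircle. The mass of (\ref{main}) therefore equals one for almost all $E$, and
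by continuity for all $|E|<2$. This completes the proof of Result 1.

\subsection{Comments}
\label{s2.5}

\subsubsection{Samples without loops.}

On a tree $j=0$ and $\det\cM=\prod_e\det K_e$, with
\begin{equation}
-\langle\det K_e\rangle_v=w_aw_b\big[2\gamma_e^2(\cosh t_e+\bn_a\cdot\bn_b)+\gamma_e\big]\ .
\label{detK}
\end{equation}
The spins can be integrated out bond by bond. If $d_a$ is the coordination number
of the site $a$, we get
\begin{gather*}
\dd\cP=\delta(\overline{e^\theta}-1)\prod_ae^{(d_a/2-1)\theta_a}\dd\theta_a
\prod_eL_{\gamma_e}(t_e)\ ,\\
L_\gamma(t)=\sqrt{\frac\gamma{2\pi}}\,e^{-\gamma\cosh t}
\Big[\sinh\gamma\cosh t+\cosh\gamma-\frac{\sinh\gamma}{2\gamma}\Big]\ .
\end{gather*}
This is the transfer kernel known from the Bethe lattice \cite{efetov,z86}. The
elementary identity $\int e^{t/2}L_\gamma(t)\,\dd t=1$ checks the normalization of
(\ref{main}). For a chain only the two end sites have $d_a\neq2$, and we recover
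the boundary factor of the Fyodorov--Mirlin envelope distribution
\cite{fm94,mirlin}.

\subsubsection{Role of loops.}

When loops are present, currents circulate and the determinant no longer
factorizes. Equation (\ref{main}) is then the counterpart, for the full unitary
model, of the horospherical representation of the simplified $H^{2|2}$ model
\cite{dsz}. That model has no compact sector, and the envelope weight contains a
single power of a tree polynomial. Here the compact sector survives as a classical
Heisenberg model.

\section{Metallic regime (arbitrary $d$): Corrections to the Liouville theory}
\label{s3}

\subsection{Uniform asymptotics}
\label{s3.1}

Let $\gamma_e=g\hat\gamma_e$, with the graph and $\hat\gamma_e$ fixed and
$g\to\infty$. We denote by $\langle\ldots\rangle_T$ the average over spanning trees
with weights $\prod_{e\in T}\gamma_e$. With $d_a(T)$ the degree of $a$ in $T$, we put
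\[
\Theta=\sum_a\big[1-d_a(T)/2\big]\theta_a\ .
\]

\noindent{\bf Result 2.} {\it The distribution of the envelope is}
\begin{gather}
\dd\cP=\frac{\cT(\gamma_e)^{1/2}}{(2\pi)^{(n-1)/2}}\,
\delta(\overline{e^\theta}-1)\prod_a\dd\theta_a\;
e^{-\sum_e\gamma_e(\cosh t_e-1)}\,\cF[\theta]\,\big[1+O(1/g)\big]\ ,
\label{metal}\\
\cF[\theta]=\frac{\big\langle e^{-\Theta}\prod_{e\in T}\cosh(t_e/2)\big\rangle_T^2}
{\big\langle e^{-2\Theta}\big\rangle_T^{1/2}}\ .\nonumber
\end{gather}
{\it The error is uniform in $\theta$; its constant depends only on the graph and on
$\hat\gamma_e$.}

\medskip
To prove this, we fix $\bn_o$ along the $z$ axis by a global rotation. The Laplace
method for the Heisenberg model gives
\[
\int\prod_a\dd\bn_a\,e^{\sum_e\gamma_e(\bn_a\cdot\bn_b-1)}
=\frac{1+O(1/g)}{2^{n-1}\cT(\gamma_e)}\ .
\]
It also shows that the $m$th moment of $|\bn_a-\bn_o|$ is $O(g^{-m/2})$. By axial
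symmetry, $\langle\bn_a-\bn_o\rangle=O(1/g)$.

We write $\cM=\mathcal L\sigma_3+\delta\cM$, where $\mathcal L$ is the Laplacian
with conductances $\gamma_e(w_a+w_b)$, restricted to $\zeta_o=0$. The remainder
$\delta\cM$ is linear in $\bn_a-\bn_o$, $v$ and $j$. We claim that, uniformly in $w$,
\begin{equation}
\|\mathcal L^{-1/2}\delta\cM\,\mathcal L^{-1/2}\|\le{\rm const}\cdot\delta\ ,\qquad
\delta=\max_a|\bn_a-\bn_o|+\max_e\frac{|v_e|+|j_e|/r_ar_b}{\gamma_e}\ .
\label{bound}
\end{equation}
For the terms coming from $K_e$ this follows from $r_ar_b\le w_a+w_b$.

For the current term, we decompose $j$ into loop currents $j_C$ that follow its
direction. Their number is at most the number of bonds, and
$|j_C|\le|j_e|\le\delta\gamma_e(w_a+w_b)$ on every bond of the loop $C$. The form
$\sum_{a\in C}(\bar\zeta_a\zeta'_{a+1}-\bar\zeta_{a+1}\zeta'_a)$ does not change when a
constant is added to $\zeta$ or to $\zeta'$. It is therefore bounded by a constant
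times the product of the $\ell^2$ norms of their gradients along $C$. This proves
(\ref{bound}).

Conditioning does not increase the variance of $j_e$, so
$\langle\delta^m\rangle=O(g^{-m/2})$ uniformly in $w$. We expand $\det\cM$ in
$\delta\cM$. The linear term has mean $O(1/g)$ because $v$ and $j$ are centered, and
the higher terms are $O(1/g)$ by (\ref{bound}). Thus
\[
\langle(-1)^{n-1}\det\cM\rangle=\cT\big(\gamma_e(w_a+w_b)\big)^2\,[1+O(1/g)]\ .
\]
It remains to substitute this in (\ref{main}) and to use
$w_a+w_b=2r_ar_b\cosh(t_e/2)$ and
$\prod_{e\in T}r_ar_b=ne^{-\Theta}\prod_aw_a$. This gives (\ref{metal}).

\subsection{Comparison with the Liouville theory}
\label{s3.2}

The lattice version of the Liouville theory is (\ref{metal}) with $\cF$ replaced
by a constant. Since the error is uniform, (\ref{metal}) also covers the
anomalously localized states, for which $\theta\gtrsim1$ and the probability is
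exponentially small in $g$. For their amplitude distribution, the exponent and the
Gaussian fluctuations around the instanton were studied in \cite{fe}. Equation
(\ref{metal}) gives the probability of every such profile together with its
prefactor.

The factors $\cosh(t_e/2)$ are a lattice-scale effect. To second order in $t_e$
they shift $\gamma_e$ by $-\gamma_eR_e/2$, where $R_e$ is the resistance between the
ends of $e$ in the network with conductances $\gamma_e$. The rest of $\ln\cF$ is a
series in the cumulants of $\Theta$,
\begin{equation}
2\ln\langle e^{-\Theta}\rangle_T-\tfrac12\ln\langle e^{-2\Theta}\rangle_T
=-\langle\Theta\rangle_T+\tfrac13\langle\!\langle\Theta^3\rangle\!\rangle_T
-\tfrac14\langle\!\langle\Theta^4\rangle\!\rangle_T+\ldots
\label{cum}
\end{equation}
A bond belongs to $T$ with probability $\gamma_eR_e$, so the first term is
\[
-\sum_a\Big(1-\tfrac12\sum_b\gamma_{ab}R_{ab}\Big)\theta_a\ .
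\]
It is a background charge of total strength one, whose density is the resistance
curvature of the network \cite{dl}. The second cumulant cancels in every geometry.
The first nonlinear correction to the Liouville action in (\ref{cum}) is thus the
cubic term.

\section{Quasi-one-dimensional ring}
\label{s4}

\subsection{Exact distribution of the envelope}
\label{s4.1}

We consider a cycle of $n$ sites with $\gamma_e=\gamma$. Lengths are measured in units
of the localization length $\xi$, which is $2\gamma$ lattice spacings. The spacing is
then $\epsilon=1/2\gamma$, and the circumference is $X=L/\xi=n\epsilon$. All bonds
carry the same current $j=j_{a,a+1}$, and we put $I=nj$.

Let $\varphi(x)$ be a Brownian bridge on $[0,X]$ with
$\langle(\dd\varphi)^2\rangle=2\,\dd x$, from which the spatial mean has been
subtracted. The Liouville measure $\cP_0$ is the law of
$\theta=\varphi-\ln\overline{e^\varphi}$. For $k=1,2,\ldots$, let $\Delta_k$ be the
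trace of the monodromy matrix around the ring of the two-component equation
\begin{equation}
\frac{\dd\chi}{\dd x}=\big(k\sigma_3+2Ie^{-\theta(x)}\sigma_1\big)\chi\ .
\label{dirac}
\end{equation}

\noindent{\bf Result 3.} {\it Let $n\to\infty$ at fixed $X>0$, after $W\to\infty$. The
joint law of the linearly interpolated $\theta$ and of $I$ converges weakly on
$C[0,X]\times\mathbb R$ to the probability measure}
\begin{equation}
\dd\cP=\frac{e^{-X/4}}{\sqrt{4\pi X}}\,
\exp\Big\{-I^2\!\int_0^X\! e^{-2\theta}\dd x\Big\}
\sum_{k=1}^\infty k\,e^{-k^2X}\,\frac{\Delta_k-2\cosh kX}{I^2}\;\dd I\,\dd\cP_0\ .
\label{ring}
\end{equation}

To eliminate the current, we expand $\Delta_k$ in powers of $I$. The term of order
$2m$ is an integral over $2m$ ordered points $x_i$ of
\[
2\cosh k(X-2\ell)\prod_i2Ie^{-\theta(x_i)}\ ,\qquad
\ell=\sum_i(x_{2i}-x_{2i-1})\ .
\]
All terms are positive. The $I$-integral is Gaussian, and
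$4^m\Gamma(m-\frac12)/(2m)!=2\sqrt\pi/[(2m-1)\,m!]$. With
$\alpha_p=\overline{e^{-p\theta}}$, the envelope alone has the distribution
$\cF_X\,\dd\cP_0$, where
\begin{gather}
\cF_X[\theta]=e^{-X/4}\,\alpha_2^{1/2}\sum_{m=1}^\infty
\frac{(X\alpha_1^2/\alpha_2)^m}{(2m-1)\,m!}\,\langle G(\ell)\rangle_m\ ,
\label{ringF}\\
G(\ell)=\sum_{k=1}^\infty2k\,e^{-k^2X}\cosh k(X-2\ell)\ .\nonumber
\end{gather}
The average $\langle\ldots\rangle_m$ is over $2m$ independent points with density
proportional to $e^{-\theta(x)}$, arranged in increasing order. Since
$\alpha_1^2\le\alpha_2$, the series converges at least as fast as that of $e^X$.

For a wire with two ends the corresponding factor is
$e^{-X/4}e^{-[\theta(0)+\theta(X)]/2}$ \cite{fm94}. Closing the wire replaces this
boundary term by a functional of the whole envelope. We now prove Result 3.

\subsection{Transfer matrix}
\label{s4.2}

Let $K_a$ refer to the bond $(a,a+1)$, and put $\eta_a=\zeta_{a+1}-\zeta_a$ and $o=0$.
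Then
\[
(\cM\zeta)_a=(K_{a-1}+j)\eta_{a-1}-(K_a-j)\eta_a\ .
\]
The determinant of this block tridiagonal matrix is
$\det\zeta_n\prod_{a=1}^{n-1}\det(K_a-j)$, where $\zeta_a$ is the matrix solution of
$\cM\zeta=0$ with $\zeta_0=0$ and $\zeta_1=1$. The quantities $p_a=(K_a-j)\eta_a$ satisfy
$p_{a+1}=(K_a+j)\eta_a=p_a+2j\eta_a$, so $\zeta_n=(p_n-p_0)/2j$. Therefore
\[
\det\cM=\frac{\det(\mathcal U-1)}{4j^2}\prod_{a=0}^{n-1}\det(K_a-j)\ ,\qquad
\mathcal U=\prod_a(K_a+j)(K_a-j)^{-1}\ ,
\]
with $a$ increasing from right to left in $\mathcal U$.

For $2\times2$ matrices, $\det(\mathcal U-1)=\det\mathcal U+1-\tr\mathcal U$. In each of
the three terms the average over $v$ factorizes over the bonds. Let
$\mathbf m_a\cdot\bs$ be the traceless part of $K_a$, and let
$\Lambda_a=\mathbf m_a^2+\gamma w_aw_{a+1}$ be the quantity (\ref{detK}). We find
\begin{equation}
\langle(-1)^{n-1}\det\cM\rangle_v=\frac1{4j^2}\Big[
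\tr\prod_a(\Lambda_a+j^2+2j\,\mathbf m_a\cdot\bs)-2\prod_a(\Lambda_a-j^2)\Big]\ .
\end{equation}
On a ring we also have
\[
\frac{\dd\mu_w(j)}{\cT(\gamma w_aw_{a+1})^{1/2}}=\frac{\dd j}{\sqrt{2\pi}}
\prod_a\frac{\exp(-j^2/2\gamma w_aw_{a+1})}{(\gamma w_aw_{a+1})^{1/2}}\ .
\]
With $t_a=\theta_{a+1}-\theta_a$ and $I_a=Ie^{-(\theta_a+\theta_{a+1})/2}$,
Eq.~(\ref{main}) becomes
\begin{equation}
\dd\cP=\frac{\dd I}{2I^2}\,\delta(\overline{e^\theta}-1)\prod_a\dd\theta_a\;
e^{-\epsilon\sum_aI_a^2}\;{\rm Tr}\Big[\prod_aT_a^+-\prod_aT_a^-\Big]\ .
\label{disc}
\end{equation}
The operators $T_a^\pm$ act on spinor functions on the sphere, with the kernels
\begin{align*}
T_a^\pm(\bn',\bn)=\frac{e^{-\gamma(\cosh t_a-\bn\cdot\bn')}}{\sqrt{8\pi\gamma}}
\Big[&2\gamma^2(\cosh t_a+\bn\cdot\bn')+\gamma\pm I_a^2\\
&+(1\pm1)\gamma I_a(e^{t_a/2}\bn+e^{-t_a/2}\bn')\cdot\bs\Big]\ .
\end{align*}

These operators conserve the total angular momentum $k-\frac12$, which has
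multiplicity $2k$. In each sector they are $2\times2$ matrices connecting the orbital
momenta $l=k-1$ and $l=k$. In this basis $\bn\cdot\bs$ acts as $\sigma_1$, and
$l(l+1)=k^2-k\sigma_3$. The scalar kernels $e^{\gamma(\bn\cdot\bn'-1)}$ and
$\bn\cdot\bn'\,e^{\gamma(\bn\cdot\bn'-1)}$ are positive definite. Their eigenvalues are
\begin{equation}
\lambda_l=\epsilon\big[1-\epsilon l(l+1)+O(\epsilon^2)\big]\ ,\qquad
\tilde\lambda_l=\lambda_l\big[1-2\epsilon+O(\epsilon^2)\big]\ ,
\label{lam}
\end{equation}
as follows by expanding the Legendre polynomial near $\bn=\bn'$.

For $I>0$ all elements of $T_a^+$ in a sector are positive. Its diagonal elements
exceed the moduli of those of the diagonal matrix $T_a^-$. The sign of $I$ is
reversed by conjugation with $\sigma_3$. Consequently {\it every sector gives a
nonnegative contribution to} (\ref{disc}).

\subsection{Continuum limit}
\label{s4.3}

For fixed $k$ and $I$, bounded $\theta$, and $|t_a|\le\epsilon^{2/5}$, Eq.~(\ref{lam})
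gives
\begin{gather*}
T_a^+=\frac{e^{-t_a^2/4\epsilon}}{\sqrt{4\pi\epsilon}}\,e^{\delta_a}
\Big[1-\epsilon\big(k^2-k\sigma_3-2Ie^{-\theta_a}\sigma_1\big)+o(\epsilon)\Big]\ ,\\
\delta_a=\frac{t_a^2}4-\frac{t_a^4}{48\epsilon}-\frac\epsilon2\ .
\end{gather*}
The same holds for $T_a^-$ without the $\sigma_1$ term. The Gaussian factors,
together with $\delta(\overline{e^\theta}-1)\prod_a\dd\theta_a$, make up
$(4\pi X)^{-1/2}$ times the law of the normalized lattice values of the bridge
$\varphi$. We may thus regard (\ref{disc}) for all $n$ as a density on one space,
that of $(\varphi,I,k)$.

For the bridge, $\max_a|t_a|\le\epsilon^{2/5}$ with probability tending to one. The
law of large numbers gives $\sum_at_a^2\to2X$ and $\sum_at_a^4/\epsilon\to12X$, so that
$\sum_a\delta_a\to-X/4$. The product of the square brackets tends to $e^{-k^2X}$ times
the monodromy matrix of (\ref{dirac}). Hence, for each $k$ and $I\ne0$, the density
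in (\ref{disc}) converges in probability to the $k$th term of (\ref{ring}).

These densities are nonnegative, and they have total mass one by Result 1. By
Scheff\'e's lemma, Result 3 follows once we show that the mass $\mathcal N(X)$ of
(\ref{ring}) is also one.

\subsection{Normalization}
\label{s4.4}

The measure (\ref{ring}) is invariant under rotations of the ring, and
$\overline{e^\theta}=1$. We can therefore insert the factor $e^{\theta(0)}$ without
changing its mass. In terms of $\vartheta(x)=\theta(x)-\ln|I|$ we have
$e^{\theta(0)}\dd I/I^2=e^{\vartheta(0)}\dd\vartheta(0)$ for each sign of $I$. The
Feynman--Kac formula then gives
\begin{gather}
\mathcal N=\int\dd\vartheta\,e^\vartheta Q(X,\vartheta)\ ,\qquad
Q=\sum_k2k\,\tr\big[e^{-X\mathcal H_k^+}-e^{-X\mathcal H_k^-}\big](\vartheta,\vartheta)\ge0\ ,
\label{Q}\\
\mathcal H_k^-=-\partial_\vartheta^2+e^{-2\vartheta}+(k-\sigma_3/2)^2\ ,\qquad
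\mathcal H_k^+=\mathcal H_k^--2e^{-\vartheta}\sigma_1\ .\nonumber
\end{gather}
The two Hamiltonians are supersymmetric partners. Direct multiplication shows that
\begin{equation}
\mathcal H_k^-=\mathcal D^\dagger\mathcal D\ ,\qquad
\mathcal H_k^+=\mathcal D\mathcal D^\dagger\ ,\qquad
\mathcal D=\partial_\vartheta+e^{-\vartheta}\sigma_1+k\sigma_3-\tfrac12\ .
\end{equation}

We use the standard commutator argument of index theory on open spaces
\cite{callias}. With
$\mathcal R=\mathcal De^{-X\mathcal H_k^-}=e^{-X\mathcal H_k^+}\mathcal D$, we have
\[
\partial_X\big(e^{-X\mathcal H_k^+}-e^{-X\mathcal H_k^-}\big)=[\mathcal D^\dagger,\mathcal R]\ .
\]
At coinciding points the matrix trace of the commutator is
$-\frac{\dd}{\dd\vartheta}\tr\mathcal R(\vartheta,\vartheta)$. Let $p(\vartheta)$ be the
diagonal of the scalar heat kernel $\exp[X(\partial_\vartheta^2-e^{-2\vartheta})]$. Since
$\mathcal H_k^-$ is a diagonal matrix,
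\[
\tr\mathcal R(\vartheta,\vartheta)=\sum_\pm e^{-X(k\mp1/2)^2}
\big[\tfrac12p'+(\pm k-\tfrac12)p\big]\ .
\]
Summing with the weights $2k$, we obtain $Z(X)(p'+p)$, where
$Z(X)=\sum_{l\ge0}(2l+1)e^{-X(l+1/2)^2}$. Therefore
\begin{equation}
\partial_X(e^\vartheta Q)=-Z(X)\,\partial_\vartheta(e^\vartheta p')\ .
\label{cons}
\end{equation}

The Feynman--Kac formula gives $p'=(4\pi X)^{-1/2}\langle2ze^{-z}\rangle$, where
$z=e^{-2\vartheta}\int_0^Xe^{2\varphi(0)-2\varphi(x)}\dd x$. It follows that
$e^\vartheta p'\le{\rm const}\,e^{-|\vartheta|}$, locally uniformly in $X>0$. Integrating
(\ref{cons}), we conclude that $\mathcal N$ does not depend on $X$.

For $X\to0$ we have $XG(\ell)=1+O(X)$ uniformly in $\ell$, and (\ref{ringF}) gives
\begin{equation}
\cF_X=\alpha_1^2\,\alpha_2^{-1/2}\,[1+O(X)]
\label{small}
\end{equation}
uniformly in $\theta$. In this limit $\varphi$ is of order $\sqrt X$, and
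$\alpha_1^2\alpha_2^{-1/2}\le e^{2\max|\varphi|}$. By dominated convergence
$\mathcal N\to1$. This completes the proof of Result 3.

Equation (\ref{small}) agrees with Result 2. A spanning tree of a ring is obtained by
cutting it at a uniformly distributed point $x$, and then $\Theta=\theta(x)$.

\subsection{Distribution of the local intensity}
\label{s4.5}

We substitute $e^{-\theta(0)}=X^{-1}\int_0^Xe^{\vartheta(x)-\vartheta(0)}\dd x$ in
(\ref{Y}) and repeat the steps leading to (\ref{Q}). This yields $\cP(y)=Y''(y)$ with
\begin{equation}
Y(y)=\int\dd\vartheta_0\,e^{\vartheta_0}\sum_k2k\,
\tr\Big[e^{-X\mathcal H_k^+-ye^{\vartheta-\vartheta_0}}
-e^{-X\mathcal H_k^--ye^{\vartheta-\vartheta_0}}\Big](\vartheta_0,\vartheta_0)\ .
\end{equation}
For any $X$, the intensity distribution is thus reduced to one-dimensional
Schr\"odinger problems with two components. They take the place of the scalar
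problem that describes a wire.

For a short ring, $X=1/g\ll1$, the moments can be expanded explicitly. Let $\Pi(x)$ be
the covariance of $\varphi$. It satisfies
\[
\overline\Pi=0\ ,\qquad \kappa\equiv\Pi(0)=X/6\ ,\qquad
A\equiv\overline{\Pi^2}=X^2/180\ .
\]
By homogeneity, $\cF_X[\theta]=\overline{e^\varphi}\,\cF_X[\varphi]$. The expansion of
$\cF_X[\varphi]$ has no linear term, by rotation invariance. By (\ref{small}) it has no
quadratic term at $X=0$, and its cubic term there is proportional to
$\overline{\varphi^3}$. We may average term by term, since the Taylor remainders are
bounded by powers of $X$ and $\max|\varphi|$ times $e^{{\rm const}\cdot\max|\varphi|}$.

The terms $\overline{\varphi^3}$, $O(X\varphi^2)$ and $O(\varphi^4)$ change the
normalized averages only at order $X^3$. For the first of them this uses
$\langle\overline{\varphi^3}\,\varphi(0)\rangle_0=3\kappa\overline\Pi=0$, where
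$\langle\ldots\rangle_0$ is the Gaussian average. Shifting
$\varphi\to\varphi+q\Pi$, we obtain
\[
\langle e^{q\theta(0)}\rangle=e^{(q^2-1)\kappa/2}
\Big\langle\big(\overline{e^{\varphi+q\Pi}}\big)^{1-q}\Big\rangle_0+O(X^3)\ .
\]
Up to $O(X^3)$, the variable $\overline{e^{\varphi+q\Pi}}$ has mean
$e^{\kappa/2}(1+q^2A/2)$, variance $A/2$, and no higher central moments. For fixed
integer $q$ this gives
\begin{equation}
\langle y^q\rangle=q!\,\exp\Big\{q(q-1)\Big[\frac X{12}-\frac{(2q-1)X^2}{720}\Big]
+O(X^3)\Big\}\ .
\label{mom}
\end{equation}
The first term is the known correction \cite{fm95}. The same calculation with the
Liouville measure $\cP_0$ gives $2q+1$ in place of $2q-1$. In particular, the inverse
participation ratio of the ring, relative to its RMT value, is
\begin{equation}
\frac{\langle y^2\rangle}2=1+\frac1{6g}+\frac1{180g^2}+O(g^{-3})\ ,
\end{equation}
whereas the Liouville theory has no term of order $g^{-2}$.

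\section{Concluding remarks}
\label{s5}

We have found the distribution of a single eigenfunction of the unitary class on any
lattice, and have evaluated it in the metallic regime and on a ring. The results have
three limitations.

First, the limit $W\to\infty$ is taken before $n\to\infty$, as is usual for the
$\sigma$-model. We expect (\ref{ringF}) to describe also the profile of an eigenvector
in the limit law of \cite{gr}, where $n$ and $W$ grow together, but we have not proved
this.

Second, the error constant in Result 2 depends on the lattice. That result therefore
does not decide what happens when the sample grows at fixed conductance, and in
particular it says nothing about localization in two dimensions. Result 1 remains
exact in that regime and may serve as a starting point.

Third, the derivation relies on the Jacobian in (\ref{KR}) being a polynomial in $H$.
For orthogonal symmetry it is $|\det(H_\perp-E)|$, and we have not obtained the
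corresponding solution.

\end{document}
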